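\documentclass[11pt,a4paper]{article}

\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumitem,geometry}
\usepackage[T1]{fontenc}
\usepackage[colorlinks]{hyperref}

\newcommand\T{\mathcal T}
\newcommand\Sy{\mathcal S}
\newcommand\B{\mathcal B}
\newcommand\Pa{\mathcal P}
\newcommand\A{\mathcal A}
\newcommand\E{\mathcal E}
\newcommand\F{\mathcal F}
\newcommand\V{\mathcal V}
\newcommand\EE{\mathbb E}
\newcommand\PP{\mathbb P}
\newcommand\si\sigma
\newcommand\al\alpha
\newcommand\ga\gamma
\newcommand\ka\kappa
\newcommand\lam\lambda
\newcommand\ve\varepsilon
\newcommand\Om\Omega
\newcommand\sub\subseteq
\newcommand\sm\setminus
\newcommand\mb{\binom n{\lfloor n/2\rfloor}}
\newcommand\set[2]{\{#1:#2\}}
\newcommand\pair[1]{\langle#1\rangle}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\Cong}{\mathsf{Cong}}
\DeclareMathOperator{\LCong}{\mathsf{LCong}}
\DeclareMathOperator{\RCong}{\mathsf{RCong}}
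\DeclareMathOperator{\Sub}{\mathsf{Sub}}
\setlist[enumerate]{label=\textup{(\roman*)},leftmargin=9mm}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[equation]{Remark}

\begin{document}

\title{One-sided congruences of finite full transformation semigroups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
Let $\T_n$ be the full transformation monoid of degree $n$. Mal'cev determined its two-sided congruences in 1952. We describe its one-sided congruences and enumerate them asymptotically. The left and right congruence lattices are identified with lattices of submonoids of the binary relation monoid and of the partition monoid, respectively. The binary logarithm of the number of left congruences is asymptotic to $\frac{n^2}{64}\mb$. For right congruences it is asymptotic to the width of the partition lattice multiplied by an invariant of a symmetric group of degree about $n/\ln n$. Its order of magnitude is $B(n)n^{3/2+\delta}(\log n)^{-5/4-\delta}$, where $B(n)$ is the Bell number and $\delta=(2-e\ln2)/4$. We also show that these lattices occur inside the two-sided congruence lattices of variants of full transformation monoids.

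\medskip\noindent
\emph{Keywords}: One-sided congruence, congruence lattice, full transformation semigroup, asymptotic enumeration, partition lattice, variant.

\medskip\noindent
MSC (2020): 20M20, 20M30, 08A30, 05A16, 06A07, 20B35.
\end{abstract}

\tableofcontents

\section{Introduction}\label{sect:intro}

The study of congruences on concrete semigroups goes back to Mal'cev \cite{Malcev}, who showed that those of the full transformation monoid $\T_n$ form a chain with about $3n$ terms. Similar lists are now available for many other monoids and categories; see \cite{EMRT,ER} and their bibliographies. Dolinka, East and Ru\v{s}kuc \cite{DER} took this programme into a setting where the lattices are far larger. They decomposed the congruence lattice of the regular part of a variant $\T_n^a$ into Mal'cev's chain and two intervals, consisting of compatible systems of equivalences on certain subsets and on certain partitions.

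Behind those two intervals lies a more basic problem. As we explain in Section~\ref{sect:variants}, they are isomorphic to principal ideals of the lattices $\LCong(\T_n)$ and $\RCong(\T_n)$ of \emph{left} and \emph{right} congruences of $\T_n$ itself. The present article is about these lattices as a whole.

One-sided congruences govern the cyclic actions of a monoid, just as subgroups govern the transitive actions of a group. There is a structure theory for inverse semigroups \cite{Meakin,Brookes}, but little is known for $\T_n$. The closest earlier work is that of Brookes, East, Miller, Mitchell and Ru\v{s}kuc \cite{BEMMR}, who calculated the heights of $\LCong(\T_n)$ and $\RCong(\T_n)$. The sizes of the lattices have been found by computer for very small $n$. For example, $\T_3$ has $120$ left and $287$ right congruences \cite{BEMMR}, while Anagnostopoulou-Merkouri, Cirpons, Mitchell and Tsalakou \cite{ACMT} report $22\,069\,828$ right congruences for $\T_4$. The latter paper also mentions a classification of the maximal and minimal one-sided congruences. We know of no previous asymptotic determination of the size of either lattice.

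The enumeration involves three classical problems. The one-sided congruences of the group of units $\Sy_n$ correspond to its subgroups. Pyber \cite{Pyber} conjectured that there are $2^{n^2/16+o(n^2)}$ of these, and this was recently proved by Roney-Dougal and Tracey \cite{RDT}. Counting the left ideals of $\T_n$ is Dedekind's problem on antichains of subsets, solved on the logarithmic scale by Kleitman \cite{Kleitman}. The right ideals correspond to antichains of partitions. Rota asked whether the largest such antichain is a level of the partition lattice; Canfield \cite{Canfield78} showed that it is not, and its order of magnitude was determined in \cite{CH,Canfield98}.

Our main result, Theorem \ref{thm:main}, describes the left and right congruences of $\T_n$, and gives an asymptotic formula for the logarithm of the number of each. The two sides behave differently. On either side one can build congruences by taking a largest antichain and attaching an arbitrary permutation group to each of its members. For left congruences this construction is asymptotically optimal on the logarithmic scale, because a large group on a set forces many of its subsets to be identified with one another. For right congruences it falls short, in the logarithm, by a factor of more than $1.75$. The reason is that many antichains of almost maximum size can be stacked so that comparable partitions have nearly all their blocks in common. A different interval of the subgroup lattice can then be used on each antichain. We prove that this second construction is asymptotically optimal.

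The upper bound on the left is a weighted form of Lubell's random chain argument \cite{Lubell}. On the right we adapt the container method of Kleitman and Winston \cite{KW} to families of subgroups; for its use in counting antichains, see \cite{BTW,NSS}. We also use linear functions of the numbers of blocks of each size, an idea from \cite{CH}. From one such function we build a `shear' that almost preserves the uniform distribution on partitions. It supplies both the upper and the lower bound, without our having to identify a largest antichain.

Section \ref{sect:prelim} contains background, Section \ref{sect:statement} the statement of the main result, and Section \ref{sect:aux} some auxiliary lemmas. The congruences are described in Section \ref{sect:class} and counted in Sections \ref{sect:left} and \ref{sect:right}. We return to variants in Section \ref{sect:variants}, and list some open problems in Section \ref{sect:conc}.

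\section{Preliminaries}\label{sect:prelim}

Throughout, $X$ is a set of size $n\geq2$, and maps are composed from left to right. We write $\log$ for the binary logarithm and $\ln$ for the natural one. For positive quantities, $x\sim y$ means that $x/y\to1$, and $x\asymp y$ that $x/y$ lies between two positive constants. For semigroup background see \cite{Howie}.

\subsection{Transformations and one-sided congruences}

An equivalence $\si$ on $\T_X$ is a \emph{left congruence} if $(f,g)\in\si$ implies $(sf,sg)\in\si$ for all $s\in\T_X$. Right congruences are defined dually. We have $g\in\T_Xf$ if and only if $\im(g)\sub\im(f)$, and $g\in f\T_X$ if and only if $\ker(g)\supseteq\ker(f)$. So the $\mathscr L$- and $\mathscr R$-classes are
\[
L_A=\set f{\im(f)=A}\quad(\varnothing\neq A\sub X)\qquad\text{and}\qquad R_\pi=\set f{X/\ker(f)=\pi}\quad(\pi\in\Pi),
\]
where $\Pi$ is the set of partitions of $X$.

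A partition is regarded as a set of blocks. Thus $|\pi|$ is the number of blocks of $\pi$, and $\pi\cap\tau$ is the set of blocks common to $\pi$ and $\tau$. We write $\pi\leq\tau$ if $\pi$ refines $\tau$, and $q_\pi:X\to\pi$ for the natural map. The symmetric group on a set $Y$ is $\Sy_Y$. For $\Om\sub Y$ we identify $\Sy_\Om$ with the pointwise stabiliser of $Y\sm\Om$.

\subsection{The relation and partition monoids}

The binary relations on $X$ form a monoid $\B_X$ under composition. The converse of $u\in\B_X$ is denoted by $u^*$.

Let $X'=\set{x'}{x\in X}$ be a disjoint copy of $X$. The \emph{partition monoid} $\Pa_X$ consists of the partitions of $X\cup X'$, with $X$ drawn as an upper row and $X'$ as a lower row. To form $uv$, identify the lower row of $u$ with the upper row of $v$, take connected components, and delete the middle row. The partition $u^*$ is obtained by interchanging the rows of $u$. A block meeting both rows is a \emph{transversal}. See \cite{EMRT} for more details.

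\subsection{Results on finite groups}

We write $\Sub(G)$ for the set of subgroups of $G$, and $[U,V]=\set H{U\leq H\leq V}$ for subgroups $U\leq V$.

\begin{thm}\label{thm:groups}
\begin{enumerate}
\item\label{it:RDT} \textup{(Roney-Dougal and Tracey \cite[Theorem 1]{RDT}.)} There is a constant $\beta$ such that $s^2/16\leq\log|\Sub(\Sy_s)|\leq s^2/16+\beta s^{3/2}$ for all $s\geq2$.
\item\label{it:AG} \textup{(Aschbacher and Guralnick \cite{AG}.)} Every finite group is generated by a soluble subgroup and one further element.
\item\label{it:Kov} \textup{(Kov\'acs \cite{Kovacs}.)} If every Sylow subgroup of a finite soluble group can be generated by $d$ elements, then the group can be generated by $d+1$ elements.
\end{enumerate}
\end{thm}

\subsection{Antichains and partitions}

The \emph{width} of a finite poset is the maximum size of an antichain.

\begin{thm}\label{thm:posets}
Let $P$ be a finite poset of width $w$.
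\begin{enumerate}
\item\label{it:Dil} \textup{(Dilworth \cite{Dilworth}.)} $P$ is a disjoint union of $w$ chains.
\item\label{it:KEL} \textup{(Kleitman, Edelberg and Lubell \cite{KEL}.)} Some antichain of size $w$ is invariant under every automorphism of $P$.
\end{enumerate}
\end{thm}

Let $B(n)=|\Pi|$ be the Bell number, and let $w(n)$ be the width of $\Pi$. Define $\xi>0$ by $\xi e^\xi=n$, so that $\xi\sim\ln n$. The formula of Moser and Wyman \cite{MW} can be written as
\begin{equation}\label{eq:MW}
B(n)\sim\frac{n!\,e^{e^\xi-1}}{\xi^n\sqrt{2\pi n(\xi+1)}}.
\end{equation}
Put $\delta=(2-e\ln2)/4=0.0289\ldots$. By the work of Canfield and Harper \cite{CH,Canfield98}, we have $w(n)\asymp n^\delta(\log n)^{-\delta-1/4}\max_kS(n,k)$, where the $S(n,k)$ are the Stirling numbers of the second kind. Since $\max_kS(n,k)\asymp B(n)n^{-1/2}\log n$ \cite{Harper}, this says that
\begin{equation}\label{eq:Canfield}
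w(n)\asymp B(n)\,n^{\delta-1/2}(\log n)^{3/4-\delta}.
\end{equation}

\section{The statement of the main result}\label{sect:statement}

Three more pieces of notation are needed.
\begin{itemize}
\item For $u,v\in\B_X$ write $u\preceq v$ if $u\sub v$. For $u,v\in\Pa_X$ write $u\preceq v$ if every block of $u$ is a union of blocks of $v$. A submonoid $M$ of either monoid is \emph{closed} if $v\in M$ implies that $v^*\in M$, and that $u\in M$ for all $u\preceq v$. The closed submonoids form a lattice under inclusion.
\item We put $r=\lfloor e^\xi\rfloor=\lfloor n/\xi\rfloor$, so that $r\sim n/\ln n$.
\item For each $s$, we put
\[
\ka(s)=\max\Big\{\sum_{i=1}^t\log\big|[U_{i-1},U_i]\big|\ :\ t\geq1,\ U_0\leq U_1\leq\dots\leq U_t\leq\Sy_s\Big\}.
\]
Proposition \ref{prop:kappa} shows that $0.109s^2<\ka(s)<0.5s^2$ for large $s$.
\end{itemize}

\begin{thm}\label{thm:main}
Let $X$ be a finite set of size $n\geq2$.
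\begin{enumerate}
\item\label{it:m1} The lattice $\LCong(\T_X)$ is isomorphic to the lattice of closed submonoids of $\B_X$.
\item\label{it:m2} The lattice $\RCong(\T_X)$ is isomorphic to the lattice of closed submonoids of $\Pa_X$.
\item\label{it:m3} As $n\to\infty$,
\[
\log|\LCong(\T_X)|\sim\frac{n^2}{64}\mb.
\]
\item\label{it:m4} As $n\to\infty$,
\[
\log|\RCong(\T_X)|\sim w(n)\ka(r)\asymp B(n)\,\frac{n^{3/2+\delta}}{(\log n)^{5/4+\delta}}.
\]
\end{enumerate}
\end{thm}

Parts \ref{it:m1} and \ref{it:m2} are contained in Theorem \ref{thm:class}, and part \ref{it:m3} in Theorem \ref{thm:left}. The first assertion of \ref{it:m4} is Theorem \ref{thm:right}. The second follows from \eqref{eq:Canfield} and Proposition \ref{prop:kappa}.

\begin{rem}
A cyclic $\T_X$-act has at most $n^n$ generators, so it is isomorphic to $\T_X/\si$ for at least one and at most $n^n$ one-sided congruences $\si$. The formulae in \ref{it:m3} and \ref{it:m4} therefore also hold for the numbers of cyclic left and right acts up to isomorphism.
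\end{rem}

\section{Auxiliary results}\label{sect:aux}

We first show that a one-sided congruence is determined by a family of permutation groups and a comparatively small amount of further information. We then estimate $\ka$.

\subsection{The groups of a one-sided congruence}

For a left congruence $\si$ and $\varnothing\neq A\sub X$, define
\[
G_A(\si)=\set{\al\in\Sy_A}{(f,f\al)\in\si\text{ for all }f:X\to A}.
\]
This is a group, and it is enough to check the condition for a single $f\in L_A$. For a right congruence $\si$ and $\pi\in\Pi$, define
\[
G_\pi(\si)=\set{\al\in\Sy_\pi}{(q_\pi h,q_\pi\al h)\in\si\text{ for all }h:\pi\to X}.
\]
This too is a group, and it is enough to check the condition for a single injective $h$. These groups determine which $\mathscr H$-related pairs in $L_A$, respectively $R_\pi$, belong to $\si$.

The next proof uses the separation property of $\T_X$ that also underlies the height formulae of~\cite{BEMMR}.

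\begin{lemma}\label{lem:skel}
\begin{enumerate}
\item\label{it:sk1} To each $\si\in\LCong(\T_X)$ one can assign an object called its \emph{skeleton}, with at most $n^{n2^n}$ possible values, and a family $\E$ of non-empty subsets of $X$ depending only on the skeleton, such that:
\begin{itemize}
\item $\si$ is determined by its skeleton and the groups $G_E(\si)$ for $E\in\E$;
\item $\si\cap(L_E\times L_{E'})=\varnothing$ for distinct $E,E'\in\E$.
\end{itemize}
\item\label{it:sk2} At most $2n^{nB(n)}$ right congruences have the same family $(G_\pi(\si))_{\pi\in\Pi}$.
\end{enumerate}
\end{lemma}

\begin{proof}
\ref{it:sk1}. The monoid $\T_X$ acts on the $\si$-classes by $s[f]=[sf]$. Every $\mathscr L$-class is mapped by $f\mapsto[f]$ into a single strongly connected component of this action. For each component $O$, choose an $\mathscr L$-class $L_O$ of least rank among those mapped into $O$. By minimality,
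\begin{equation}\label{eq:min}
f\in L_O\text{ and }[sf]\in O\quad\Rightarrow\quad sf\in L_O.
\end{equation}
In particular, $L_O$ is mapped onto $O$.

Independently of $\si$, fix $f_A\in L_A$ for each $A$, and write each $f\in L_A$ as $s_ff_A$. Choose $g_A\in L_O$ with $[g_A]=[f_A]$, where $O$ is the component of $[f_A]$. The skeleton is the tuple $(g_A)$, and $\E$ consists of the sets $\im(g_A)$. The classes $L_E$ with $E\in\E$ are exactly the $L_O$, which gives the second bullet point.

For $f\in L_A$, the element $s_fg_A$ is determined by the skeleton, is $\si$-related to $f$, and lies in $L_O$ by \eqref{eq:min}. It therefore remains to show that $\si$-related elements $f,g\in L_O$ have the same kernel. Suppose not. As they have equal ranks, there are $x,y\in X$ with $xf\neq yf$ and $xg=yg$. Let $s$ have as its image a cross-section of $\ker(f)$ containing $x$ and $y$. Then $sf\in L_O$, so $[sg]=[sf]\in O$. But $sg$ has smaller rank than $g$, contrary to \eqref{eq:min}.

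\medskip\noindent\ref{it:sk2}. The dual construction gives at most $n^{nB(n)}$ skeletons, and only the last step changes. Suppose $f,g\in R_O$ are $\si$-related, have rank at least $2$, and have different images. Choose $y\in\im(g)\sm\im(f)$ and $z\in\im(g)\sm\{y\}$, and let $s$ map $y$ to $z$ and fix all other points. Then $fs=f$, while $gs$ has smaller rank than $g$, contrary to the dual of \eqref{eq:min}. Finally, a right congruence is either trivial or universal on the constant maps, which accounts for the factor of $2$.
\end{proof}

\subsection{Intervals in subgroup lattices}

\begin{lemma}\label{lem:int}
Let $U\leq V\leq\Sy_Y$, where $|Y|\leq n$.
\begin{enumerate}
\item\label{it:i1} $\log|[U,V]|\leq(\log|V:U|)^2$.
\item\label{it:i2} If $\Om\sub Y$ and $|Y\sm\Om|\leq k$, then the fibres of the map $H\mapsto H\cap\Sy_\Om$ on $[U,V]$ have size at most $|V:U|^{k\log n}$.
\item\label{it:i3} If $s\leq s'\leq n$, then $\ka(s)\leq\ka(s')\leq\ka(s)+(s'-s)n\log^2n$.
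\item\label{it:i4} For large $s$ there are subgroups $U_1\leq V_1\leq U_2\leq\dots\leq U_j\leq V_j\leq\Sy_s$, with $j\leq\log^3s$, such that $\sum_i\log|[U_i,V_i]|\geq\ka(s)-s^2/\log s$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $U\leq K\leq H\leq V$, then $H$ is generated by $K$ and at most $\log|H:K|$ cosets of $U$ in $V$. Taking $K=U$ gives \ref{it:i1}. For \ref{it:i2}, take $K=\langle U,H\cap\Sy_\Om\rangle$, which has index at most $n^k$ in $H$.

The product of the indices along a chain in $\Sy_{s'}$ is at most $n!$, so \ref{it:i3} follows on applying \ref{it:i2} to each interval of the chain. For \ref{it:i4}, take a chain attaining $\ka(s)$, and discard the intervals $[U,V]$ with $\log|V:U|\leq s/\log^2s$. Since $\log s!\leq s\log s$, at most $\log^3s$ intervals remain, and by \ref{it:i1} the loss is at most $s^2/\log s$.
\end{proof}

The reduction to Sylow subgroups in the next proof is modelled on Pyber's argument in \cite{Pyber}.

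\begin{prop}\label{prop:kappa}
With $p$ ranging over the primes, we have
\[
\frac{\log96}{60}\leq\liminf_{s\to\infty}\frac{\ka(s)}{s^2}\leq\limsup_{s\to\infty}\frac{\ka(s)}{s^2}\leq\frac14\sum_p\frac{\log p}{(p-1)^2}<\frac12.
\]
\end{prop}

\begin{proof}
Fix $h$. The iterated wreath product of $h$ copies of $\Sy_4$ has degree $4^h$, so $\Sy_s$ contains the direct product of $\lfloor s/4^h\rfloor$ copies of it. This group has a normal series with factors $\Sy_4^{k_1},\dots,\Sy_4^{k_h}$, where $k_i\sim s/4^i$. A factor $\Sy_4^k$ can be refined into elementary abelian factors of orders $2^{2k}$, $3^k$ and $2^k$. An elementary abelian group of order $p^d$ has at least $p^{\lfloor d^2/4\rfloor}$ subgroups, so
\[
\liminf_{s\to\infty}\frac{\ka(s)}{s^2}\geq\frac{4+\log3+1}4\sum_{i=1}^h16^{-i}.
\]
Letting $h\to\infty$ gives the lower bound.

For the upper bound, first suppose $U\leq V$ are $p$-groups with $|V:U|=p^d$. Fix a chain $U=K_0<\dots<K_d=V$ with all indices equal to $p$. Let $H\in[U,V]$, with $|H:U|=p^k$, and put $H_i=H\cap K_i$. There are exactly $k$ values of $i$ with $H_i\neq H_{i-1}$. For each of them, $H_i$ is generated by $H_{i-1}$ and one of its $|K_i:H_{i-1}|\leq p^{d-k+1}$ cosets in $K_i$. Hence
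\begin{equation}\label{eq:pgp}
|[U,V]|\leq2^d\max_kp^{k(d-k+1)}\leq2^dp^{(d+1)^2/4}.
\end{equation}

Now let $U\leq H\leq V\leq\Sy_s$ be arbitrary, with $|V:U|=\prod_pp^{d_p}$. For each $p\leq\sqrt s$ choose Sylow $p$-subgroups $U_p\leq H_p\leq V_p$ of these three groups. By Theorem \ref{thm:groups}\ref{it:AG}, $H$ is generated by one element and a soluble group $K$. In turn, $K$ is generated by a Sylow $p$-subgroup for each $p\leq\sqrt s$, and a Hall subgroup for the remaining primes. Each of the former lies in an $H$-conjugate of $H_p$. The latter is generated by $O(\sqrt s)$ elements, by Theorem \ref{thm:groups}\ref{it:Kov}, since the exponent of $p$ in $s!$ is at most $s/(p-1)$.

So $H$ is generated by the $H_p$ and $O(\sqrt s)$ further elements. These elements and the groups $U_p,V_p$ can be chosen in $(s!)^{O(\sqrt s)}$ ways. By \eqref{eq:pgp},
\[
\log|[U,V]|\leq\frac14\sum_pd_p^2\log p+O(s^{3/2}\log s).
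\]
Sum this over the intervals in Lemma \ref{lem:int}\ref{it:i4}. For each $p$, the exponents $d_p$ add up to at most $s/(p-1)$, and the result follows.
\end{proof}

\section{Classification of one-sided congruences}\label{sect:class}

We treat the two sides together. For $f,g\in\T_X$, define $\pair{f,g}$ as follows. In the \emph{left case} it is the relation $\set{(xf,xg)}{x\in X}\in\B_X$. In the \emph{right case} it is the element of $\Pa_X$ whose blocks are the kernel classes of the map $X\cup X'\to X$ given by $x\mapsto xf$ and $x'\mapsto xg$.

\begin{thm}\label{thm:class}
The mapping
\[
M\mapsto\si_M=\set{(f,g)\in\T_X\times\T_X}{\pair{f,g}\in M}
\]
is an isomorphism from the lattice of closed submonoids of $\B_X$ onto $\LCong(\T_X)$ in the left case, and from the lattice of closed submonoids of $\Pa_X$ onto $\RCong(\T_X)$ in the right case.
\end{thm}

\begin{proof}
Call an element \emph{small} if it has the form $\pair{f,g}$. Then $\si_M\sub\si_{M'}$ if and only if every small element of $M$ belongs to $M'$. So it suffices to show that:
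\begin{itemize}
\item the relations $\si_M$ are precisely the left, respectively right, congruences (Lemma \ref{lem:onto});
\item each closed submonoid is the least one containing its small elements (Lemma \ref{lem:small}).\qedhere
\end{itemize}
\end{proof}

\begin{lemma}\label{lem:onto}
The relations $\si_M$ are precisely the left congruences in the left case, and precisely the right congruences in the right case.
\end{lemma}

\begin{proof}
In both cases $\pair{f,g}^*=\pair{g,f}$, and $\pair{f,g}\preceq1$ if and only if $f=g$. Moreover,
\begin{equation}\label{eq:prod}
\pair{f,h}\preceq uv\quad\Leftrightarrow\quad\pair{f,g}\preceq u\text{ and }\pair{g,h}\preceq v\text{ for some }g\in\T_X.
\end{equation}
For relations this is the definition of composition. For partitions, both sides say that the labelling of the outer rows of the product diagram by $f$ and $h$ extends to a labelling of all three rows that is constant on connected components. Finally,
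\begin{equation}\label{eq:mult}
\pair{f_1,g_1}\preceq\pair{f,g}\quad\Leftrightarrow\quad(f_1,g_1)\text{ is a multiple of }(f,g),
\end{equation}
where `multiple' means $(sf,sg)$ in the left case and $(fs,gs)$ in the right case. These facts show that each $\si_M$ is a congruence on the appropriate side.

Conversely, given such a congruence $\si$, let $M$ be the set of all $u$ such that $\pair{f,g}\preceq u$ implies $(f,g)\in\si$. It is closed downwards under $\preceq$. Reflexivity and symmetry of $\si$ show that $M$ contains $1$ and is closed under ${}^*$. Transitivity and \eqref{eq:prod} show that it is closed under products. By \eqref{eq:mult}, $\si_M=\si$.
\end{proof}

\begin{lemma}\label{lem:small}
If $M$ is a closed submonoid and $u\in M$, then $u\preceq z$ for some product $z$ of small elements of $M$.
\end{lemma}

\begin{proof}
The small relations are the non-empty ones with at most $n$ pairs, and the small partitions are those with at most $n$ blocks.

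In the left case we may assume $u\neq\varnothing$. The relations $(uu^*)^ku$ increase with $k$, and stabilise at some $z=\bigcup_iA_i\times B_i\in M$, where the $A_i$ are non-empty and pairwise disjoint, as are the $B_i$. Choose $b_i\in B_i$. The relations $\bigcup_iA_i\times\{b_i\}\sub z$ and $\bigcup_i\{b_i\}\times B_i\sub z^*z$ are small elements of $M$, and their product is $z\supseteq u$.

In the right case, first suppose $u$ has a transversal $A\cup B'$. Form $v_1$ from $u$ by merging all blocks contained in $X'$ into this transversal. Form $v_2$ from $u^*u$ by merging all blocks contained in $X$ into its transversal $B\cup B'$. Then $v_1$ and $v_2$ are small elements of $M$, and $u=v_1v_2$.

If $u$ has no transversal, form $v_1$ by merging all its lower blocks into one of its upper blocks, and $v_2$ by merging all its upper blocks into one of its lower blocks. Let $v_0=\{X,X'\}\preceq u$, which is small because $n\geq2$. Then $u=v_1v_0v_2$.
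\end{proof}

\section{The number of left congruences}\label{sect:left}

In this section $n$ is large, and we put
\[
\ve=n^{-1/2}\log n,\qquad l=\lfloor n/2-\ve n\rfloor,\qquad m=\lceil n/2+\ve n\rceil.
\]
By the Chernoff bound, at most $2^{n+1}e^{-2\log^2n}$ subsets of $X$ have size outside $(l,m]$. Their contribution to all the sums below is absorbed by the error terms.

\begin{thm}\label{thm:left}
We have $\displaystyle\log|\LCong(\T_X)|=(1+O(\ve))\frac{n^2}{64}\mb$.
\end{thm}

\begin{proof}
Let $k=\lfloor n/2\rfloor$, and choose any subgroup $H_A\leq\Sy_A$ for each $k$-subset $A$ of $X$. Consider the equivalence that identifies all maps of rank less than $k$, and identifies $f$ with $f\al$ for $f\in L_A$ and $\al\in H_A$. It is a left congruence, because $sf$ and $sf\al$ either both lie in $L_A$ or both have rank less than $k$. It determines the $H_A$. So the lower bound follows from Theorem \ref{thm:groups}\ref{it:RDT}.

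For the upper bound, specify a left congruence $\si$ by giving its skeleton, then the set of points moved by $G_E(\si)$ for each $E\in\E$, and then these groups themselves. The logarithm of the number of choices in the first two steps is $O(2^nn\log n)=O\big(\ve n^2\mb\big)$.

Let $s_E$ be the number of points moved by $G_E(\si)$. If $|E|\leq m$, then Theorem \ref{thm:groups}\ref{it:RDT} bounds the logarithm of the number of choices for this group by
\[
s_E\big(m/16+\beta\sqrt n\big)=(1+O(\ve))\frac n{32}s_E.
\]
Summing over $E$ and applying Lemma \ref{lem:LYM} completes the proof.
\end{proof}

\begin{lemma}\label{lem:LYM}
Uniformly over all left congruences $\si$, we have $\displaystyle\sum_{E\in\E}s_E\leq(1+O(\ve))\frac n2\mb$.
\end{lemma}

\begin{proof}
For each non-empty $A\sub X$, write $G_A=G_A(\si)$, and let $s_A$ be the number of points it moves. Write $A\approx B$ if there is a bijection $\al:A\to B$ with $(f,f\al)\in\si$ for all $f:X\to A$. This is an equivalence; let $k_A$ be the size of the class of $A$. Such a bijection conjugates $G_A$ to $G_B$, so $s_A=s_B$. Distinct members of $\E$ are inequivalent, by Lemma \ref{lem:skel}. Hence
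\begin{equation}\label{eq:weights}
\sum_{E\in\E}s_E\leq\sum_A\frac{s_A}{k_A}.
\end{equation}

Let $x_1,\dots,x_n$ be a uniformly random ordering of $X$, and put $A_i=\{x_1,\dots,x_i\}$. Call $i\in(l,m]$ \emph{active} if some element of $G_{A_i}$ maps a point of $A_l$ to $x_i$. Put
\[
W=\sum_{i\text{ active}}\frac1{k_{A_i}}.
\]
Given $A_i=A$, the point $x_i$ is moved by $G_A$ with probability $s_A/i$. If it is, any specified other point of its orbit lies in $A_l$ with probability $l/(i-1)$. Therefore
\begin{equation}\label{eq:Wlow}
\EE W\geq\frac l{m^2}\mb^{-1}\sum_{l<|A|\leq m}\frac{s_A}{k_A}.
\end{equation}

We next bound $\EE W$ from above. For each $A$, choose a point of $B\sm A$ for every $B\approx A$ with $B\neq A$. Let $Z(A)$ be the set of chosen points, so that $|Z(A)|<k_A$. Suppose $i<i'$ are consecutive active indices, and let $\al\in G_{A_{i'}}$ map a point of $A_l$ to $x_{i'}$. Then
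\[
A_i\al\approx A_i,\qquad A_i\al\neq A_i,\qquad A_i\al\sub A_{i'}.
\]
It follows that $x_j\in Z(A_i)$ for some $j\in(i,i']$.

For $j\in(l,m]$, let $i$ be the largest active index less than $j$. Put $Y_j=1/k_{A_i}$ if $i$ exists and $x_j\in Z(A_i)$, and $Y_j=0$ otherwise. The last active index contributes at most $1$ to $W$, so the previous paragraph gives $W\leq1+\sum_jY_j$. Now $x_1,\dots,x_{j-1}$ determine $i$ and $A_i$, and given these points, $x_j$ is uniformly distributed on a set of size greater than $n-m$. Thus $\EE Y_j\leq1/(n-m)$, and
\[
\EE W\leq1+\frac{m-l}{n-m}=1+O(\ve).
\]
Since $m^2/l=(1+O(\ve))n/2$, the lemma follows from \eqref{eq:weights} and \eqref{eq:Wlow}.
\end{proof}

\begin{rem}
Theorem \ref{thm:left} also holds for the left congruences of the partial transformation monoid and the symmetric inverse monoid on $X$. In both, the $\mathscr L$-order is containment of images, and there are at most $(n+1)^{n2^n}$ skeletons. The only extra case is at the end of the proof of Lemma \ref{lem:skel}\ref{it:sk1}, where some $x$ might lie in the domain of $f$ but not that of $g$. One then takes $s$ to be the identity on a cross-section of $\ker(f)$ containing $x$.
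\end{rem}

\section{The number of right congruences}\label{sect:right}

Again $n$ is large, and we abbreviate $w(n)$ to $w$. A family $(G_\pi)_{\pi\in\Pi}$ of subgroups $G_\pi\leq\Sy_\pi$ is \emph{monotone} if
\[
G_\pi\cap\Sy_{\pi\cap\tau}\leq G_\tau\qquad\text{whenever }\pi\leq\tau.
\]
Here $\Sy_{\pi\cap\tau}$ is viewed as a subgroup of both $\Sy_\pi$ and $\Sy_\tau$.

\begin{thm}\label{thm:right}
We have $\log|\RCong(\T_X)|\sim w\ka(r)$.
\end{thm}

\begin{proof}
Let $\pi\leq\tau$, and let $c:\pi\to\tau$ be the natural map. If $\al\in\Sy_{\pi\cap\tau}$ then $\al c=c\al$, and so
\begin{equation}\label{eq:comm}
(q_\tau h,q_\tau\al h)=(q_\pi ch,q_\pi\al ch)\qquad\text{for all }h:\tau\to X.
\end{equation}
Thus $(G_\pi(\si))$ is monotone for every right congruence $\si$. Inequality \eqref{eq:w} below shows that the factor $2n^{nB(n)}$ in Lemma \ref{lem:skel}\ref{it:sk2} is $2^{o(w\ka(r))}$. It therefore suffices to prove that:
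\begin{itemize}
\item there are at most $2^{(1+o(1))w\ka(r)}$ monotone families (Lemmas \ref{lem:cont} and \ref{lem:size});
\item there are at least $2^{(1-o(1))w\ka(r)}$ right congruences (Lemma \ref{lem:lower}).\qedhere
\end{itemize}
\end{proof}

\subsection{Types of partitions}

The \emph{type} of a partition is the vector $m=(m_i)_{i\geq1}$, where $m_i$ is the number of its blocks of size~$i$. The partitions of type $m$ form an $\Sy_X$-orbit of size
\begin{equation}\label{eq:N}
N(m)=\frac{n!}{\xi^n}\prod_i\frac{\lam_i^{m_i}}{m_i!},\qquad\text{where}\qquad\lam_i=\frac{\xi^i}{i!}.
\end{equation}
The sequence $\lam_i$ increases until $i=\lfloor\xi\rfloor$ and then decreases. If $x>0$ is fixed and $i=x\xi+O(1)$, then Stirling's formula gives $\lam_i=n^{x(1-\ln x)+o(1)}$. The values we need are:
\[
\begin{array}{c|cccccc}
x&0.6&2/3&0.9&1.2&4/3&1.5\\\hline
x(1-\ln x)&0.9065&0.9370&0.9948&0.9812&0.9498&0.8918
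\end{array}
\]
Putting $b=\lfloor2\xi/3\rfloor$, we obtain
\begin{equation}\label{eq:lam}
\begin{aligned}
&\lam_i\leq n^{0.907}&&\text{if }i\leq0.6\xi\text{ or }i\geq1.5\xi,\\
&\lam_i\leq n^{0.995}&&\text{if }i\leq0.9\xi\text{ or }i\geq1.2\xi,\\
&\lam_i\geq n^{0.906}&&\text{if }0.6\xi\leq i\leq0.9\xi,\\
&n^{0.936}\leq\lam_i\leq n^{0.95}&&\text{if }i=b\text{ or }i=2b.
\end{aligned}
\end{equation}

A type $m$, or a partition of that type, is \emph{$c$-typical} if $m_i=0$ for $i>\xi^2$ and
\[
|m_i-\lam_i|\leq c\,\xi^2\big(\sqrt{\lam_i}+1\big)\qquad\text{for }i\leq\xi^2.
\]
A block is \emph{central} if its size lies in $[0.9\xi,1.2\xi]$. Put $r'=r-\lceil n^{0.996}\rceil$.

\begin{lemma}\label{lem:typ}
All but at most $B(n)/n$ partitions are $1$-typical. A $3$-typical partition has $r+O(n^{0.501})$ blocks, of which at least $r'$ are central.
\end{lemma}

\begin{proof}
We use the standard Poisson model. Let $Z_i$ $(i\geq1)$ be independent Poisson variables with means $\lam_i$. By \eqref{eq:N}, the type of a uniformly random partition is distributed as $(Z_i)$ conditioned on $\sum_iiZ_i=n$. This event has probability $e^{1-e^\xi}\xi^nB(n)/n!$, which exceeds $1/n$ by \eqref{eq:MW}.

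The tail bound $\PP(|Z_i-\lam_i|\geq t)\leq2\exp\big(-t^2/(2\lam_i+2t)\big)$, with $t=\xi^2(\sqrt{\lam_i}+1)$, gives at most $2e^{-\xi^2/4}$. Also $\sum_{i>\xi^2}\lam_i\leq e^{-\xi^2}$. So the proportion of partitions that are not $1$-typical is $O(n\xi^2e^{-\xi^2/4})$, which is less than $1/n$. The second assertion follows from $\sum_i\lam_i=e^\xi-1$ and \eqref{eq:lam}.
\end{proof}

Write $m\leq m'$ if the type $m'$ can be obtained from $m$ by a sequence of merges of two blocks. Every partition of type $m$ then refines one of type $m'$.

\begin{lemma}\label{lem:cancel}
If $m\leq m'$, and $u$ is an integer vector such that $m+u$ and $m'+u$ are types, then $m+u\leq m'+u$.
\end{lemma}

\begin{proof}
View types as multisets of positive integers, allowing the total to vary. Then $m\leq m'$ means that the parts of $m$ can be packed exactly into the parts of $m'$. Adding the same part to both preserves this. So does deleting a part of size $i$ from both: first exchange that part of $m$ with the contents of that part of $m'$. Now add the positive entries of $u$, and then the negative ones.
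\end{proof}

\subsection{Shifting types}

For positive integers $s\leq t$, put
\[
\ga_{s,t}(m)=\sum_{i>t}(i-t)m_i-\sum_{i\leq s}m_i.
\]
Consider the effect of merging blocks of sizes $i$ and $j$. The first sum increases if $i+j>t$, and is otherwise unchanged. The second decreases if $\min(i,j)\leq s$, and is otherwise unchanged. So $\ga_{s,t}$ never decreases, and it is unchanged precisely when $i,j>s$ and $i+j\leq t$.

In particular, every merge increases $\ga_{b,2b}$, so its level sets are antichains in $\Pi$. By \eqref{eq:lam}, it takes $O(\xi^6n^{0.475})$ values on $1$-typical partitions. Together with the lower bound in Proposition~\ref{prop:kappa}, this gives
\begin{equation}\label{eq:w}
w\geq B(n)n^{-0.48}\qquad\text{and}\qquad B(n)n^{1.51}=o(w\ka(r)).
\end{equation}

From now on we use $s=\lfloor0.6\xi\rfloor$ and $t=\lfloor1.5\xi\rfloor$. By \eqref{eq:lam}, we can subtract an integer constant from $\ga_{s,t}$ to obtain a function $\ga$ with
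\begin{equation}\label{eq:gamma}
|\ga(m)|\leq n^{0.454}\qquad\text{for all $3$-typical $m$.}
\end{equation}
A merge is \emph{neutral} if it does not change $\ga$. It then combines two blocks with sizes strictly between $0.6\xi$ and $0.9\xi$ into one of size greater than $1.2\xi$. So neutral merges neither create nor destroy central blocks.

Let $v$ be the vector with $v_b=-2$, $v_{2b}=1$, and all other entries zero. Adding $v$ to a type performs a neutral merge.

\begin{lemma}\label{lem:shift}
Let $m$ be $c$-typical, where $c\in\{1,2\}$, and let $k$ be an integer with $|k|\leq n^{0.46}$. Then $m+kv$ is a $(c+1)$-typical type, $\ga(m+kv)=\ga(m)$, and $N(m+kv)=(1+o(1))N(m)$, uniformly in $m$ and $k$.
\end{lemma}

\begin{proof}
The first two assertions hold because $\sqrt{\lam_b},\sqrt{\lam_{2b}}\geq n^{0.468}$, and $\ga$ does not involve $m_b$ or $m_{2b}$. Passing from $m$ to $m+kv$ takes $3|k|$ unit changes to these two coordinates. Each multiplies the product in \eqref{eq:N} by $1+O(\xi^2n^{-0.468})$, and the last assertion follows.
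\end{proof}

\subsection{The upper bound}

We first cover almost all of $\Pi$ by about the minimum possible number of random chains, in such a way that each step of each chain has many possible outcomes.

\begin{lemma}\label{lem:chains}
There is a collection of at most $w$ random chains $\pi_1<\dots<\pi_t$ of $3$-typical partitions, with fixed lengths adding up to at most $B(n)$, such that:
\begin{enumerate}
\item\label{it:c1} the expected number of chains containing any given $1$-typical partition is $1+o(1)$, uniformly;
\item\label{it:c2} in each chain, the distribution of $\pi_{i+1}$ given $\pi_i$ is uniform on a set of size at least $n^{1.8}$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Theorem \ref{thm:posets}\ref{it:Dil}, the $2$-typical partitions can be split into at most $w$ chains. For a $2$-typical type $m$, define its \emph{shear} to be $m^\sharp=m+\ga(m)v$. This is $3$-typical, and $m\mapsto m^\sharp$ is injective because $\ga(m^\sharp)=\ga(m)$.

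Let $m<m'$ be $2$-typical. We claim that $m'^\sharp$ is obtained from $m^\sharp$ by a non-empty sequence of merges, the first of which is neutral. Put $k=\ga(m)$ and $k'=\ga(m')$, so that $k\leq k'$. If $k<k'$, then Lemma \ref{lem:cancel} gives
\[
m^\sharp+v=m+(k+1)v\leq m'+(k+1)v\leq m'^\sharp.
\]
If $k=k'$, then it gives $m^\sharp<m'^\sharp$, and all the merges involved are neutral. This proves the claim.

Now let $\pi$ have type $m^\sharp$. By the claim, it refines some $\tau$ of type $m'^\sharp$ in which two blocks with sizes $i,j\in(0.6\xi,0.9\xi)$ have been merged. By \eqref{eq:lam}, $\pi$ has at least $n^{0.906}/2$ blocks of each of these sizes, whereas
\begin{equation}\label{eq:few}
|\pi\sm\tau|\leq2(|\pi|-|\tau|)=O(n^{0.501}).
\end{equation}
The stabiliser of $\pi$ in $\Sy_X$ permutes the blocks of each size arbitrarily and independently. So the orbit of the set $\pi\sm\tau$ under this stabiliser has size at least $m_i^\sharp m_j^\sharp$ if $i\neq j$, and at least $\binom{m_i^\sharp}2$ if $i=j$. Thus $\pi$ refines at least $n^{1.8}$ partitions of type $m'^\sharp$.

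For each of the original chains, shear its sequence of types. Choose $\pi_1$ uniformly among the partitions of the first sheared type, and each $\pi_{i+1}$ uniformly among the coarsenings of $\pi_i$ of the next one. This gives \ref{it:c2}.

By symmetry, each $\pi_i$ is uniformly distributed on its type. Any $1$-typical type $m'$ is the shear of the $2$-typical type $m=m'-\ga(m')v$, and exactly $N(m)$ of the original chains contain a partition of type $m$. So a partition of type $m'$ lies in an expected number $N(m)/N(m')=1+o(1)$ of the random chains.
\end{proof}

Let $U=(U_\pi)$ be a monotone family. A subgroup $H\leq\Sy_\pi$ \emph{conflicts} with a partition $\tau\geq\pi$ if $H\cap\Sy_{\pi\cap\tau}\not\leq U_\tau$. Define
\[
\V_\pi(U)=\set{H\in[U_\pi,\Sy_\pi]}{H\text{ conflicts with at most }n^{1.6}\text{ partitions}}.
\]
Note that $U_\pi$ has no conflicts, and so belongs to $\V_\pi(U)$.

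\begin{lemma}\label{lem:cont}
There is a set $\mathfrak U$ of monotone families, with $\log|\mathfrak U|=o(w\ka(r))$, such that every monotone family belongs to $\prod_\pi\V_\pi(U)$ for some $U\in\mathfrak U$.
\end{lemma}

\begin{proof}
Let $G=(G_\pi)$ be monotone, and start with the family $U$ of trivial groups. As long as some $G_\pi$ has more than $n^{1.6}$ conflicts, record the pair $(\pi,G_\pi)$, and replace $U$ by the least monotone family that contains $U$ and whose $\pi$-component contains $G_\pi$. This exists because monotone families are closed under componentwise intersection, and it is contained in $G$. When the process stops, $G_\pi\in\V_\pi(U)$ for all $\pi$.

Each step enlarges more than $n^{1.6}$ of the groups $U_\tau$, and so increases $\sum_\tau\log|U_\tau|$ by more than $n^{1.6}$. Hence there are at most $B(n)n^{-0.6}\log n$ steps. The final family $U$ is determined by the recorded pairs, each of which has $2^{O(n^2\log^2n)}$ possible values by Lemma \ref{lem:int}\ref{it:i1}. So the set $\mathfrak U$ of final families has $\log|\mathfrak U|=O(B(n)n^{1.4}\log^3n)$, and \eqref{eq:w} applies.
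\end{proof}

\begin{lemma}\label{lem:size}
Uniformly over all monotone families $U$, we have $\sum_\pi\log|\V_\pi(U)|\leq(1+o(1))w\ka(r)$.
\end{lemma}

\begin{proof}
Write $\V_\pi=\V_\pi(U)$. The partitions that are not $1$-typical contribute at most $B(n)n\log^2n$ to the sum, which is negligible by \eqref{eq:w}.

Let $\pi_1<\dots<\pi_t$ be one of the chains from Lemma \ref{lem:chains}. For $i<t$, let $\V'_i$ consist of the members of $\V_{\pi_i}$ that do not conflict with $\pi_{i+1}$, and let $\V'_t=\V_{\pi_t}$. These sets are non-empty. Given $\pi_i$, each member of $\V_{\pi_i}$ is excluded from $\V'_i$ with probability at most $n^{-0.2}$. By Markov's inequality, $|\V'_i|\geq|\V_{\pi_i}|/2$ with conditional probability at least $1-2n^{-0.2}$. Therefore
\begin{equation}\label{eq:Markov}
(1-2n^{-0.2})\,\EE\log|\V_{\pi_i}|\leq\EE\big(1+\log|\V'_i|\big).
\end{equation}

Now fix an outcome of the chain, and let $\Om=\pi_1\cap\pi_t$. Then $\Om\sub\pi_i$ for all $i$, and $|\pi_i\sm\Om|=O(n^{0.501})$, as in \eqref{eq:few}. Put $W_i=U_{\pi_i}\cap\Sy_\Om$ for $i\leq t$, and $W_{t+1}=\Sy_\Om$. Monotonicity gives $W_1\leq\dots\leq W_{t+1}$, and the map $H\mapsto H\cap\Sy_\Om$ sends $\V'_i$ into $[W_i,W_{i+1}]$. By Lemma \ref{lem:int}\ref{it:i2},
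\[
\log|\V'_i|\leq\log|[W_i,W_{i+1}]|+O(n^{1.501}\log^2n).
\]
Since $|\Om|=r+O(n^{0.501})$, the definition of $\ka$ and Lemma \ref{lem:int}\ref{it:i3} now give
\[
\sum_{i=1}^t\big(1+\log|\V'_i|\big)\leq\ka(r)+tn^{1.51}.
\]
Take expectations and sum over all the chains. By \eqref{eq:Markov} and Lemma \ref{lem:chains}\ref{it:c1},
\[
(1-o(1))\sum_{\pi\text{ $1$-typical}}\log|\V_\pi|\leq w\ka(r)+B(n)n^{1.51},
\]
and \eqref{eq:w} completes the proof.
\end{proof}

\subsection{The lower bound}

Let $\Gamma_\pi$ denote the set of central blocks of $\pi$. We now shear a largest antichain to produce the stack of antichains described in the introduction.

\begin{lemma}\label{lem:stack}
Let $1\leq j\leq\log^3n$. There are pairwise disjoint sets $\F_1,\dots,\F_j$ of $2$-typical partitions, each of size $(1-o(1))w$ uniformly, with the following property: if $\pi\in\F_i$, $\tau\in\F_k$ and $\pi<\tau$, then $i<k$ and $\Gamma_\pi=\Gamma_\tau$.
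\end{lemma}

\begin{proof}
By Theorem \ref{thm:posets}\ref{it:KEL}, some largest antichain of $\Pi$ is a union of $\Sy_X$-orbits. Let $\A$ be the set of $1$-typical types occurring in it. Then $\A$ is an antichain of types, and $\sum_{m\in\A}N(m)=(1-o(1))w$ by Lemma \ref{lem:typ} and \eqref{eq:w}. Let $\F_i$ be the set of partitions whose types lie in
\[
\A_i=\set{m+(i-j\ga(m))v}{m\in\A}.
\]
The shifts here have size at most $n^{0.46}$, by \eqref{eq:gamma}. They preserve $\ga$, so distinct members of $\A$ give distinct members of $\A_i$. By Lemma \ref{lem:shift}, $\F_i$ consists of $(1-o(1))w$ partitions, all $2$-typical.

Suppose $m\in\A_i$ and $m'\in\A_k$ satisfy $m\leq m'$. Put $x=j\ga(m)-i$ and $y=j\ga(m')-k$, so that $m+xv$ and $m'+yv$ belong to $\A$. If $x\leq y$, then Lemma \ref{lem:cancel} gives
\[
m+xv\leq m'+xv\leq m'+yv.
\]
Since $\A$ is an antichain, this forces $m=m'$ and $x=y$, and hence $i=k$.

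When $m=m'$ we may assume by symmetry that $x\leq y$, so the $\A_i$ are pairwise disjoint. When $m<m'$ we must have $x>y$, which says that
\[
k-i>j\big(\ga(m')-\ga(m)\big)\geq0.
\]
As $k-i<j$, it follows that $i<k$ and $\ga(m)=\ga(m')$. So any merges leading from a partition of type $m$ to one of type $m'$ are neutral, and preserve the set of central blocks.
\end{proof}

\begin{lemma}\label{lem:lower}
We have $\log|\RCong(\T_X)|\geq(1-o(1))w\ka(r)$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:int}\ref{it:i3} and \ref{it:i4}, and the lower bound in Proposition \ref{prop:kappa}, there are subgroups $U_1\leq V_1\leq\dots\leq U_j\leq V_j\leq\Sy_{r'}$, with $j\leq\log^3n$, such that
\[
\sum_{i=1}^j\log|[U_i,V_i]|\geq(1-o(1))\ka(r).
\]
Take $\F_1,\dots,\F_j$ as in Lemma \ref{lem:stack}, and let $\F$ be their union. For each set $\Gamma$ that occurs as $\Gamma_\pi$ with $\pi\in\F$, fix an embedding of $\Sy_{r'}$ in $\Sy_\Gamma$. This is possible by Lemma \ref{lem:typ}.

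For every $i$ and every $\pi\in\F_i$, choose an arbitrary member of $[U_i,V_i]$, and let $H_\pi$ be its image in $\Sy_{\Gamma_\pi}$. There are at least $2^{(1-o(1))w\ka(r)}$ ways to do this. By Lemma \ref{lem:stack}, if $\pi\leq\tau$ in $\F$, then $\Gamma_\pi=\Gamma_\tau$ and $H_\pi\leq H_\tau$.

The relation
\[
\Sigma=\set{(q_\pi h,q_\pi\al h)}{\pi\in\F,\ \al\in H_\pi,\ h:\pi\to X}
\]
is symmetric and closed under right multiplication. So the equivalence $\si$ that it generates is a right congruence. It remains to show that $\si$ determines the choices made.

Let $\tau\in\F$, let $h':\tau\to X$ be injective, and consider a pair in $\Sigma$ whose first entry is $q_\pi h=q_\tau h'$. Then $\pi\leq\tau$ and $h=ch'$, where $c:\pi\to\tau$ is the natural map. By \eqref{eq:comm}, the second entry is $q_\tau\al h'$, with $\al\in H_\pi\leq H_\tau$. Since $\al h'$ is again injective, we can repeat this argument. So the $\si$-class of $q_\tau h'$ is exactly $q_\tau H_\tau h'$, and $H_\tau=G_\tau(\si)$.
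\end{proof}

\begin{rem}
Using a single largest antichain, with arbitrary groups attached, gives the lower bound $(1-o(1))w\log|\Sub(\Sy_r)|\sim wr^2/16$. By Proposition \ref{prop:kappa}, the true value is asymptotically larger by a factor of at least $\frac4{15}\log96>1.75$.
\end{rem}

\section{Application: congruences of variants}\label{sect:variants}

For $a\in\T_X$, the variant $\T_X^a$ is the set $\T_X$ with the product $f\star g=fag$. The difficulty of understanding its two-sided congruence lattice is discussed in \cite[Section 10]{DER}. Theorem \ref{thm:class} shows that this lattice contains copies of the ones we have counted.

\begin{prop}
Let $a\in\T_X$ have rank $q<n$ and a kernel class of size $k$. Then $\LCong(\T_k)$ and $\RCong(\T_{n-q})$ both embed, as ordered sets, in $\Cong(\T_X^a)$.
\end{prop}

\begin{proof}
There is nothing to prove for a monoid of degree $1$. Let $A$ be the kernel class, and let $M$ be a closed submonoid of $\B_A$. Relate $f,g\in\T_X$ if $f=g$ or $\set{(xf,xg)}{x\in X}\in M$. This is a left congruence of $\T_X$, and related maps satisfy $fa=ga$. So it is a congruence of $\T_X^a$.

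Next let $Y=X\sm\im(a)$, and let $M$ be a closed submonoid of $\Pa_Y$. Relate $f$ and $g$ if $af=ag$ and the restriction of $\pair{f,g}\in\Pa_X$ to $Y\cup Y'$ lies in $M$. This is a right congruence of $\T_X$, and the condition $af=ag$ makes it a congruence of $\T_X^a$.

In each case, inclusion between two such congruences is equivalent to inclusion between the sets of small elements of the corresponding monoids. Now apply Lemma \ref{lem:small} and Theorem \ref{thm:class}.
\end{proof}

\begin{rem}
Suppose $a$ is an idempotent of rank at least $2$, and let $P$ be the regular part of $\T_X^a$. We use the notation of \cite[Sections 3 and 8]{DER}, where two intervals $[\Delta_P,\rho]$ and $[\Delta_P,\lambda]$ of $\Cong(P)$ are identified with the lattices of $\mathcal C$-systems and $\mathcal P$-systems.

To a $\mathcal C$-system $(\psi_I)$ associate all $u\preceq1$ in $\B_X$, together with the bijections $C\to C'$ that keep each point in its $\ker(a)$-class, for $(C,C')\in\psi_I$. To a $\mathcal P$-system $(\psi_{\mathbf I})$ associate all $u\preceq1$ in $\Pa_X$, together with the partitions $\set{P_I\cup Q_I'}{I\in\mathbf I}$, for $(\mathbf P,\mathbf Q)\in\psi_{\mathbf I}$. In both cases compatibility with restriction amounts to closure under $\preceq$. Given this, symmetry and transitivity amount to closure under ${}^*$ and products. So the systems correspond exactly to the closed submonoids contained in the one given by the largest system. By Theorem \ref{thm:class}, the two intervals are isomorphic to principal ideals of $\LCong(\T_X)$ and $\RCong(\T_X)$, respectively.
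\end{rem}

\section{Concluding remarks}\label{sect:conc}

The formula for left congruences is completely explicit. The formula for right congruences involves $w(n)$ and $\ka(r)$, and we have evaluated their product only up to a constant factor. In particular, we have not proved that $\ka(s)/s^2$ converges. Is it true that $\ka(s)\sim\frac{\log96}{60}s^2$, so that iterated wreath products of $\Sy_4$ are extremal? This would be an analogue of Pyber's conjecture for chains of intervals.

It is also natural to ask what a uniformly random one-sided congruence looks like. For instance, how many classes does it have, and how many pairs are needed to generate it?

Finally, the heights of the one-sided congruence lattices are known for matrix, partition, Brauer and Temperley--Lieb monoids \cite{BEMMR}, and one could seek the sizes of these lattices too. For $\T_X$ the choice of groups outweighs the choice of skeleton. This balance must change when the maximal subgroups are small, and in the Temperley--Lieb case they are trivial.

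\end{document}
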